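\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def\N{\mathcal{N}}
\def\A{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A converse to Perelman's no local collapsing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we prove that Perelman's no local collapsing theorem has a converse in dimension four. The Nash entropy of a noncompact $\kappa$-noncollapsed Ricci flow is bounded from below in terms of $\kappa$ alone, and so the flow satisfies a Sobolev inequality. No sign or decay condition on the curvature is needed. In particular, noncollapsing and bounded entropy are equivalent for noncompact four-dimensional ancient flows, which answers a question of Bamler, Chan, Ma, and Zhang in this dimension. The converse fails in all higher dimensions, and we identify the cause. In every dimension, a Ricci flow with very negative entropy looks, near most points and at a suitable scale, like the product of a Euclidean space and a compact Ricci-flat space.
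\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A converse to the no local collapsing theorem}

Perelman's no local collapsing theorem \cite{Per02} turns a lower bound for the entropy of a Ricci flow into a lower bound for volume. Recall that a Ricci flow $(M^n,g_t)_{t\in I}$ is \emph{$\kappa$-noncollapsed on scales at most $r$} if $|B_t(x,\rho)|_t\ge\kappa\rho^n$ whenever $\rho\le r$, $[t-\rho^2,t]\subseteq I$, and
\[
|{\Rm}|\le\rho^{-2}\quad\text{on}\quad B_t(x,\rho)\times[t-\rho^2,t].
\]
It is \emph{strongly} $\kappa$-noncollapsed if the volume bound already follows from $R\le\rho^{-2}$ on $B_t(x,\rho)$. Chan, Ma, and Zhang \cite[Theorem 1.1]{CMZ21c} localized the intermediate step in Perelman's argument. They proved that if $[-r^2,0]\subseteq I$, then for all $x_0\in M$ and $A,\tau>0$,
\begin{equation}\label{CMZ}
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)\ge\N_{x_0,0}(r^2)-\sqrt nA-\frac n2\tau-\frac n2\log(1+\tau).
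\end{equation}
Here $\N$ is the Nash entropy, and the left-hand side is a local Sobolev constant. Thus one has the implications
\[
\text{entropy bound}\implies\text{Sobolev inequality}\implies\text{strong noncollapsing}\implies\text{noncollapsing}.
\]

The last condition is the customary hypothesis in the study of ancient solutions and solitons, while the first is the one required by Bamler's structure theory \cite{Bam20c}. Perelman asserted \cite[\S11.1]{Per02} that the two are equivalent for ancient solutions with bounded nonnegative curvature operator, and Y.~Zhang \cite{Zh17} proved this. Ma and Zhang \cite{MZ21} replaced the positivity assumption by a consequence of Hamilton's trace Harnack inequality. Chan, Ma, and Zhang \cite{CMZ21a} treated ancient flows on which Perelman's construction of an asymptotic soliton can be carried out. Bamler, Chan, Ma, and Zhang \cite[\S1]{BCMZ21} asked whether the equivalence holds on every steady soliton, for either notion of noncollapsing.

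The difficulty is that noncollapsing says nothing about a ball unless the curvature is small at every point of it. In the known cases, an additional assumption supplies such balls. Our main result shows that in dimension four no additional assumption of this kind is needed.

In this article all Ricci flows are connected and complete, with \emph{bounded curvature on each compact time interval}. No constant depends on this curvature bound. We write $B_t(x,r)$ and $|\cdot|_t$ for balls and volumes with respect to $g_t$. The remaining definitions are collected in Section 2.

\begin{Theorem}\label{main}
For every $\kappa>0$ there is a constant $C(\kappa)$ with the following property. Assume that $n=4$, that $[-4r^2,0]\subseteq I$, and that the flow is $\kappa$-noncollapsed on scales at most $r$. Then for every $x_0\in M$ we have
\[
\N_{x_0,0}(r^2)\ge\min\left\{0,\ \log\frac{|M|_0}{r^4}\right\}-C(\kappa).
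\]
In particular, if $M$ is noncompact, then $\N_{x_0,0}(r^2)\ge-C(\kappa)$.
\end{Theorem}

\begin{Corollary}\label{sobolev}
In the setting of Theorem \ref{main}, assume that $M$ is noncompact or that $|M|_0\ge r^4$. Then for all $x_0\in M$ and $A,\tau>0$,
\[
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)\ge-C(\kappa)-2A-4\tau.
\]
\end{Corollary}

Both the volume term and the restriction on the dimension are necessary. A static Ricci-flat $K3$ surface is $\kappa$-noncollapsed on all scales, because every ball on which $|{\Rm}|\le\rho^{-2}$ has bounded radius. Its Nash entropy is $\log(|M|/r^4)+O(1)$ as $r\to\infty$. For $n\ge5$, the product $K3\times\R^{n-4}$ is noncompact and $\kappa$-noncollapsed on all scales, and its entropy is unbounded. In dimensions $n\le3$, taking a product with $\R^{4-n}$ shows that Theorem \ref{main} holds without the volume term.

Theorem \ref{main} follows from a more precise statement, according to which a four-dimensional flow with very negative entropy is collapsed with locally bounded curvature at most points. To say what ``most'' means, assume that $[-4,0]\subseteq I$, fix $x_0\in M$, and consider the probability measure
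\[
d\PP:=d\nu_{x_0,0\,|\,t}\,dt\quad\text{on}\quad M\times[-2,-1],
\]
where $\nu_{x_0,0\,|\,t}$ is the conjugate heat kernel based at $(x_0,0)$. We write $\E$ for integration against $\PP$.

\begin{Theorem}\label{CT}
For every $\eps>0$ there is a constant $Y$ with the following property. Assume that $n=4$, that $[-4,0]\subseteq I$, and that
\[
\N_{x_0,0}(1)\le-Y,\qquad |M|_0\ge Y\exp\N_{x_0,0}(1).
\]
Then for every $(x,t)\in M\times[-2,-1]$ outside a set of $\PP$-measure at most $\eps$, there is a radius $\rho\le\eps$ such that
\begin{equation}\label{collapsed}
|{\Rm}|\le\eps\rho^{-2}\ \text{ on }\ B_t(x,\rho)\times[t-\rho^2,t],\qquad |B_t(x,\rho)|_t\le\eps\rho^4.
\end{equation}
\end{Theorem}

Cheeger and Tian \cite{CT06} proved that collapsed Einstein four-manifolds with an $L^2$ curvature bound have locally bounded curvature away from finitely many small balls. Theorem \ref{CT} is a counterpart for Ricci flow. Its exceptional set is larger, but it assumes no bound on any curvature quantity.

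\subsection{The fibers of a collapsed Ricci flow}

Bamler's theory \cite{Bam20b,Bam20c} describes limits of Ricci flows whose entropy is bounded. Our next result describes, in every dimension, what happens at most points when the entropy tends to $-\infty$.

By a \emph{Ricci-flat space} of dimension $j$ we mean a singular space in the sense of \cite{Bam20c} with Ricci-flat regular part and singularities of codimension four. This is a complete, locally compact length space $F$ which is the metric completion of an open subset $\RR_F$, where $\RR_F$ is a connected Ricci-flat $j$-manifold. Locally, balls of small radius $\delta$ have volume comparable to $\delta^j$, and $F\setminus\RR_F$ has Minkowski dimension at most $j-4$. If $j\le3$, then $F$ is a complete flat manifold.

\begin{Theorem}\label{fibers}
Let $(M_i^n,g_{i,t},x_i)_{t\in[-4,0]}$ be a sequence of pointed Ricci flows with $\N_{x_i,0}(1)\to-\infty$. After passing to a subsequence, there are scales $\rho_i\to0$ and an integer $0\le m\le n-1$ such that the following holds.

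For every $\eps>0$ there are sets $G_i\subseteq M_i\times[-2,-1]$, with $\PP_i(G_i)\ge1-\eps$ for large $i$, such that for any points $(y_i,t_i)\in G_i$ the rescaled flows
\[
\left(M_i,\ \rho_i^{-2}g_{i,t_i+\rho_i^2t},\ y_i\right)_{t\le0}
\]
have uniformly bounded Nash entropy at $(y_i,0)$ and scale one. Every subsequence of them has a further subsequence converging to the static flow on $\R^m\times F$, where $F$ is a \emph{compact} Ricci-flat space of dimension $n-m$. The convergence is in the $\mathbb F$-sense, and it is smooth on $\R^m\times\RR_F\times(-\infty,0)$.

If $|M_i|_0\exp(-\N_{x_i,0}(1))\to\infty$, then $m\ge1$.
\end{Theorem}

The model for this statement is the rescaling theorem of Kapovitch and Wilking \cite{KW11} for manifolds with Ricci curvature bounded from below. Their proof rests on volume comparison and the Cheeger--Colding splitting theorem, which are not available on the time-slices of a Ricci flow. Theorem \ref{fibers} also explains the role of dimension four: if $n=4$ and $m\ge1$, then the fiber has dimension at most three, so it is smooth and flat.

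\subsection{Nash entropy at small scales}

To find the scale $\rho_i$, and to prove that the fiber is compact, we need to know the Nash entropy at all small scales. Bamler's Harnack inequality compares $\N_{x,t}(\rho^2)$ at two points with an error of the order of their distance divided by $\rho$. We prove that on average the error is bounded independently of $\rho$ (Proposition \ref{osc}). This leads to the following estimate, which says that at most points the entropy behaves like that of a flat torus with side lengths $r_1,\dots,r_n$.

\begin{Theorem}\label{scales}
Assume that $[-4,0]\subseteq I$ and let $x_0\in M$. There are numbers $1\ge r_1\ge\dots\ge r_n>0$ such that the functions
\[
\Pi(\rho):=\prod_{j=1}^n\min\{\rho,r_j\},\qquad
\omega(x,t):=\sup_{0<\rho\le1}\left|\N_{x,t}(\rho^2)-\log\frac{\Pi(\rho)}{\rho^n}\right|
\]
satisfy $\E\,\omega\le C(n)$ and $|\N_{x_0,0}(1)-\log\Pi(1)|\le C(n)$.
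\end{Theorem}

The estimate cannot hold at every point, since there are complete Ricci-flat four-manifolds whose volume growth has non-integer order \cite{Hat11}.

The proof uses the Fisher metric of the heat kernel. For Ricci flow this tensor was studied by Chow and Koirala \cite{CK26}, who proved its monotonicity, related its trace to the Nash entropy, and constructed splitting maps from its large eigenvalues. See also Ge \cite{Ge26} for the static case. The idea of comparing small balls at different points by means of vector fields with square-integrable derivative goes back to Colding and Naber \cite{CN12} and to Bru\`e and Semola \cite{BS20}. Our version of it, Lemma \ref{derivative}, is a commutator estimate in the spirit of DiPerna and Lions \cite{DL89}.

\subsection{Application to ancient Ricci flows}

For an ancient flow, the limit of $\N_{x,t}(\tau)$ as $\tau\to\infty$ does not depend on $(x,t)$ \cite[Proposition 4.6]{MZ21}. The flow has \emph{bounded entropy} if this limit is finite.

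\begin{Theorem}\label{ancient4}
Let $(M^4,g_t)_{t\le0}$ be an ancient Ricci flow. Assume that $M$ is noncompact or that $\limsup_{t\to-\infty}t^{-2}|M|_t>0$. Then the following are equivalent.
\begin{enumerate}[(1)]
\item The flow is $\kappa$-noncollapsed on all scales for some $\kappa>0$.
\item The flow has bounded entropy.
\item $\inf_{t\le0}\nu(g_t)>-\infty$.
\item The flow is strongly $\kappa'$-noncollapsed on all scales for some $\kappa'>0$.
\end{enumerate}
If $M$ is noncompact and (1) holds, then for all $t\le0$ and $u\in C_0^\infty(M)$,
\[
\left(\int_Mu^4\,dg_t\right)^{1/2}\le C(\kappa)\int_M\left(4|\nabla u|^2+Ru^2\right)dg_t.
\]
\end{Theorem}

Consequently, every noncompact $\kappa$-noncollapsed ancient flow in dimension four has a shrinking soliton, possibly singular, as a tangent flow at infinity \cite[Theorem 2.40]{Bam20c}, and it has finite fundamental group \cite{Bam21}. Theorem \ref{ancient4} also answers the question in \cite{BCMZ21} affirmatively, for both notions of noncollapsing, on noncompact four-dimensional steady solitons with bounded curvature.

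In general dimensions we obtain the exact obstruction. By a \emph{limit} of an ancient flow we mean an $\mathbb F$-limit of parabolic rescalings, based at arbitrary space-time points, whose Nash entropies at scale one are uniformly bounded.

\begin{Theorem}\label{ancientn}
An ancient Ricci flow of any dimension has unbounded entropy if and only if it has a static limit $\R^m\times F$, where $F$ is a compact Ricci-flat space of positive dimension. If the flow is $\kappa$-noncollapsed on all scales, then any such $F$ has dimension at least four. If it is strongly $\kappa$-noncollapsed on all scales, then any such $F$ has a singular point.
\end{Theorem}

We do not settle whether \emph{strong} noncollapsing implies bounded entropy for $n\ge5$, or on closed four-manifolds with $|M|_t=o(t^2)$. Theorem \ref{ancientn} reduces this question to the case of singular fibers.

Each result above is proved in the section named after the subsection in which it is stated. These sections are arranged so that each depends only on the earlier ones.

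\section{Preliminaries}

\subsection{Conjugate heat kernels and the Nash entropy}

Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$, and let $K(x,t\,|\,y,s)$ be the heat kernel. For a base point $(x,t)$ and $s<t$ we write
\[
d\nu_{x,t\,|\,s}=K(x,t\,|\,\cdot,s)\,dg_s=(4\pi(t-s))^{-\frac n2}e^{-b_s}\,dg_s,
\qquad P_{t,s}\phi(x)=\int\phi(\cdot,s)\,d\nu_{x,t\,|\,s}.
\]
When the base point is clear, we abbreviate this measure by $\nu_s$ and the norm of $L^2(\nu_s)$ by $\|\cdot\|_s$. We shall constantly use the identities
\begin{gather*}
\frac d{ds}\int w\,d\nu_s=\int\Box w\,d\nu_s,\qquad \Box R=2|{\Ric}|^2,\qquad
\Box\Delta w=\Delta\Box w+2\langle\Ric,\nabla^2w\rangle,\\
\Box\langle\nabla v,\nabla w\rangle=\langle\nabla\Box v,\nabla w\rangle+\langle\nabla v,\nabla\Box w\rangle-2\langle\nabla^2v,\nabla^2w\rangle.
\end{gather*}
Suppose that $M$ is noncompact. When $t-s$ is bounded away from zero, the bounded curvature assumption gives two-sided Gaussian bounds for $K$ and polynomial bounds for the derivatives of $\log K$. All other functions that we integrate have at most polynomial growth. This justifies our integrations by parts and differentiations under the integral; see \cite[\S9]{CMZ21a} and \cite[Appendix A]{Bam21}.

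With $s=t-\tau$, define the Nash entropy and the function $\vartheta$ by
\[
\N_{x,t}(\tau):=\int b_s\,d\nu_s-\frac n2,\qquad
\vartheta_\tau(x,t):=2\tau\int\left(|\nabla b|^2+R\right)d\nu_s.
\]
Then (see \cite[\S5]{Bam20a})
\begin{equation}\label{slope}
\N_{x,t}(\tau)=\frac12\int_0^\tau\left(\vartheta_\sigma(x,t)-n\right)\frac{d\sigma}\sigma,\qquad\vartheta_\tau\le n.
\end{equation}
We also write $\N_s^*(x,t):=\N_{x,t}(t-s)$. The local $\nu$-functional $\nu(\Omega,g,\tau)$ is the infimum of
\[
\int\left(4\sigma|\nabla\phi|^2+\sigma R\phi^2-\phi^2\log\phi^2\right)dg-\frac n2\log(4\pi\sigma)-n
\]
over $0<\sigma\le\tau$ and $\phi\in C_0^\infty(\Omega)$ with $\int\phi^2\,dg=1$. We put $\nu(g):=\nu(M,g,\infty)$.

\subsection{Bamler's estimates}

None of the following estimates assumes a lower bound for the entropy. For their validity on noncompact manifolds, see \cite{MZ21,CMZ21a} and \cite[Appendix A]{Bam21}. Let $H_n:=\frac{(n-1)\pi^2}2+4$.

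\begin{Proposition}\label{basic}
Let $[s,t]\subseteq I$, $\tau=t-s>0$, and $\nu_s=\nu_{x,t\,|\,s}$.
\begin{enumerate}[(a)]
\item \cite[\S3]{Bam20a} We have $\iint\dist_s^2\,d\nu_s\,d\nu_s\le H_n\tau$. Hence there is a point $z$, called an $H_n$-center, with $\int\dist_s^2(z,\cdot)\,d\nu_s\le H_n\tau$.
\item \cite{HN14} If $\int\phi\,d\nu_s=0$, then $\|\phi\|_s^2\le2\tau\|\nabla\phi\|_s^2$.
\item \cite[Proposition 4.2]{Bam20a} We have $\int|\nabla_x\log K(x,t\,|\,\cdot,s)|^4\,d\nu_s\le C(n)\tau^{-2}$.
\item \cite[Theorems 7.1 and 8.1]{Bam20a} If $R\ge-n/\tau$ on $M\times[s,t]$, then
\[
K(x,t\,|\,\cdot,s)\le C(n)\tau^{-\frac n2}e^{-\N_{x,t}(\tau)},\qquad
|B_t(x,\sqrt\tau)|_t\le C(n)\tau^{\frac n2}e^{\N_{x,t}(\tau)}.
\]
\item \cite[Corollary 5.11]{Bam20a} If $s<t^*\le\min\{t_1,t_2\}$ and $R_{g_{t^*}}\ge R_{\min}$, then
\begin{multline*}
\N_s^*(x_1,t_1)-\N_s^*(x_2,t_2)\\
\le\left(\frac n{2(t^*-s)}-R_{\min}\right)^{\frac12}\dist_{W_1}^{g_{t^*}}\left(\nu_{x_1,t_1\,|\,t^*},\nu_{x_2,t_2\,|\,t^*}\right)+\frac n2\log\frac{t_2-s}{t^*-s}.
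\end{multline*}
\end{enumerate}
\end{Proposition}

\subsection{The Fisher metric}

For $s=t-\tau$, define a symmetric tensor at $(x,t)$ by
\[
h_\tau:=2\tau\int d_x\log K(x,t\,|\,\cdot,s)\otimes d_x\log K(x,t\,|\,\cdot,s)\,d\nu_s,
\]
and let $\lambda_1(\tau)\ge\dots\ge\lambda_n(\tau)\ge0$ be its eigenvalues with respect to $g_t$. The following facts are known \cite{Bam20a,CK26}. We include their short proofs.

\begin{Lemma}\label{fisher}
The tensor $h_\tau$ is nonincreasing in $\tau$, and $h_\tau\le g_t$. Moreover,
\begin{equation}\label{boxN}
\Box\N_s^*=\frac{\tr h_{t-s}-n}{2(t-s)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $w$ be a bounded solution of the heat equation on $[s,t]$ and let $v\in T_xM$. We have $\partial_vw(x,t)=\int w\,\partial_v\log K\,d\nu_s$ and $\int\partial_v\log K\,d\nu_s=0$. By duality in $L^2(\nu_s)$,
\[
h_\tau(v,v)=\sup_w\frac{(\partial_vw(x,t))^2}{V_\tau(w)},\qquad
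V_\tau(w):=\frac{\|w-w(x,t)\|_s^2}{2\tau}=\frac1\tau\int_s^t\|\nabla w\|_{t'}^2\,dt'.
\]
The function $\|\nabla w\|^2_{t'}$ is nonincreasing in $t'$, and it tends to $|\nabla w|^2(x,t)$ as $t'\to t$. So $V_\tau(w)$ is nondecreasing in $\tau$ and is at least $|\nabla w|^2(x,t)$. This proves the first sentence. Formula \eqref{boxN} follows from $\Box_x(K\log K)=-|\nabla_xK|^2/K$.
\end{proof}

\subsection{Noncollapsed limits}

We need one consequence of Bamler's structure theory. Its hypotheses imply that the base points are almost static and almost $m$-split in the sense of \cite{Bam20c}. The statement combines \cite[Theorems 2.4, 2.5, 2.16, and 15.50]{Bam20c}. For noncompact flows we rely on the extension of this theory in \cite[Appendix A]{Bam21}.

\begin{Theorem}[Bamler]\label{bamler}
Let $(M_i^n,g_{i,t},y_i)_{t\in[-T_i,0]}$ be pointed Ricci flows with $T_i\to\infty$ and $\inf_i\N_{y_i,0}(1)>-\infty$. Write $\nu^i_t=\nu_{y_i,0\,|\,t}$. Suppose that there are $\eps_i\to0$ and solutions $u_1^i,\dots,u_m^i$ of the heat equation such that, for all $t\in[-T_i,0)$ and $1\le j,l\le m$,
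\begin{gather*}
R_{g_{i,t}}\ge-\eps_i,\qquad\int R\,d\nu_t^i\le\eps_i,\qquad\int_{-T_i}^0\!\int|{\Ric}|^2\,d\nu_{t'}^i\,dt'\le\eps_i,\\
\int\left|\langle\nabla u_j^i,\nabla u_l^i\rangle-\delta_{jl}\right|d\nu_t^i\le\eps_i.
\end{gather*}
Then a subsequence $\mathbb F$-converges to the static flow on $X=\R^m\times F$, where $F$ is a Ricci-flat space of dimension $n-m$. The metrics, the vector fields $\partial_t$, and the conjugate heat kernels converge smoothly on compact subsets of $\RR_X\times(-\infty,0)$, where $\RR_X=\R^m\times\RR_F$. The limit kernel gives full measure to $\RR_X$ at each time.
\end{Theorem}

\section{Nash entropy at small scales}

In this section, we prove Theorem \ref{scales}. There are two ingredients. First, for each fixed $\tau$ the function $\N_{x,t}(\tau)$ has bounded variance. Second, if $h_\tau$ has $k$ eigenvalues that are not too small, then $\vartheta_\sigma$ is almost at least $k$ for $\sigma\ll\tau$. Together they force the mean of each eigenvalue to pass from $1$ to $0$ within an essentially bounded range of scales.

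We assume that $[-4,0]\subseteq I$. By the maximum principle, $R\ge-\frac n2$ on $M\times[-3,0]$. Write $\mu_t:=\nu_{x_0,0\,|\,t}=(4\pi|t|)^{-\frac n2}e^{-f}dg_t$ and $J:=[-2,-1]$. The letters $c$ and $C$ denote positive dimensional constants. For $\phi\ge0$, $0<\tau\le1$, and $t\in[-2,0]$, define
\[
\A_\tau\phi(x,t):=P_{t,t-\tau}\phi(x)+\int_0^\tau\frac{P_{t,t-\sigma}\phi(x)}{\sqrt{\tau\sigma}}\,d\sigma.
\]
This dominates $\frac1\tau\int_0^\tau P_{t,t-\sigma}\phi\,d\sigma$. By the semigroup property,
\begin{equation}\label{average}
\int_{-2}^{t}\int\A_\tau\phi\,d\mu_{t'}\,dt'\le3\int_{-3}^{t}\int\phi\,d\mu_{t'}\,dt'.
\end{equation}

\subsection{The variance of the Nash entropy}

We begin with a Hardy inequality. It follows from the differential Harnack estimate of Cao \cite{Ca08} and Kuang--Zhang \cite{KZ08}, which we reprove in the form needed here.

\begin{Lemma}\label{hardy}
For any base point $(x,t)$ and $-3\le s<t\le0$, we have
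\[
\int|\nabla b|^2\phi^2\,d\nu_s\le16\|\nabla\phi\|_s^2+\frac C{t-s}\|\phi\|_s^2.
\]
\end{Lemma}

\begin{proof}
Put $q:=2\Delta b-|\nabla b|^2+R$. Perelman's computation gives
\begin{equation}\label{perelman}
\Box^*(qK)=-2|{\Ric}+\nabla^2b|^2K.
\end{equation}
Let $w>0$ be a bounded solution of the heat equation on $[s,t]$ with $w(x,t)=1$, and put $y(t'):=\int wq\,d\nu_{t'}-\frac n2$. We have $\int w\,d\nu_{t'}=1$ and $R+\Delta b=\frac12(q+|\nabla b|^2+R)\ge\frac12(q-\frac n2)$. Therefore
\[
y'\ge\frac2n\left(\int w(R+\Delta b)\,d\nu_{t'}\right)^2\ge\frac1{2n}y_+^2.
\]
Since $y$ is finite on $[s,t)$, it follows that $y(s)\le\frac{2n}{t-s}$. As $w(\cdot,s)$ is arbitrary, $q\le\frac{2n}{t-s}+\frac n2$ at time $s$. Integration by parts gives
\[
\int\left(|\nabla b|^2+R\right)\phi^2\,d\nu_s=\int\left(q\phi^2+4\phi\langle\nabla\phi,\nabla b\rangle\right)d\nu_s,
\]
and the lemma follows from Young's inequality.
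\end{proof}

\begin{Lemma}\label{gamma}
Let $\Gamma:=|{\Ric}|^2+|\nabla^2f|^2+|\Box f|^2$. Then $\int_{-3}^t\int\Gamma\,d\mu_{t'}\,dt'\le C/|t|$ for $t\in[-3,0)$.
\end{Lemma}

\begin{proof}
Both $\int R\,d\mu_t$ and $\int(|\nabla f|^2+R)\,d\mu_t$ lie in $[-\frac n2,\frac n{2|t|}]$. Their derivatives are $2\int|{\Ric}|^2d\mu_t$ and, by \eqref{perelman}, $2\int|{\Ric}+\nabla^2f|^2d\mu_t$. This bounds the first two terms of $\Gamma$. Lemma \ref{hardy} with $\phi=|\nabla f|$ gives $\int|\nabla f|^4d\mu_t\le16\int|\nabla^2f|^2d\mu_t+Ct^{-2}$. Since $\Box f=-2\Delta f+|\nabla f|^2-R+\frac n{2|t|}$, the third term is bounded as well.
\end{proof}

For the rest of this subsection, fix $\tau\in(0,1]$ and put $N(x,t):=\N_{x,t}(\tau)$. The point of the next lemma is that its constants do not depend on $\tau$.

\begin{Lemma}\label{derivative}
Let $t\in[-2,0]$. Let $\zeta$ be a function on $M\times[t-\tau,t]$ which is smooth in space, is continuous and piecewise smooth in time, and has derivatives of polynomial growth. Then at $(x,t)$ we have
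\[
|\partial_tN|^2\le C\A_\tau|{\Ric}|^2,\qquad
\langle\nabla\zeta,\nabla N\rangle^2\le C\A_\tau\left(|\nabla^2\zeta|^2+|\Box\zeta|^2\right).
\]
\end{Lemma}

\begin{proof}
Fix $(x,t)$ as the base point and put $s=t-\tau$. Let $a$ solve $\Box a=0$ on $[s,t]$ with $a(\cdot,s)=b_s$. By \eqref{slope},
\begin{equation}\label{energy}
\|\nabla a\|_{t'}^2+2\int_s^{t'}\|\nabla^2a\|_{t''}^2\,dt''=\|\nabla b\|_s^2\le\frac n\tau.
\end{equation}
We differentiate
\[
\N_s^*=-\int K\log K\,dg_s-\frac n2\log(4\pi(t-s))-\frac n2
\]
with respect to the base point. The term in which the derivative falls on $\log K$ vanishes, since $\int K\,dg_s=1$. Hence $\nabla\N_s^*=\nabla a$ and $\partial_t\N_s^*=\Delta a-\frac n{2\tau}$ at $(x,t)$. Also $\partial_s\N_s^*=\frac{n-\vartheta_\tau}{2\tau}$, and $\int|\nabla b|^2d\nu_s=\int\Delta a\,d\nu_s$. Using $\Box\Delta a=2\langle\Ric,\nabla^2a\rangle$, we obtain
\[
\partial_tN=\Delta a(x,t)-\int(\Delta a+R)\,d\nu_s
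=2\int_s^t\!\int\langle\Ric,\nabla^2a\rangle\,d\nu_{t'}\,dt'-\int R\,d\nu_s.
\]
The first estimate follows from \eqref{energy} and the Cauchy--Schwarz inequality.

Next, integrate $\Box\langle\nabla\zeta,\nabla a\rangle=\langle\nabla\Box\zeta,\nabla a\rangle-2\langle\nabla^2\zeta,\nabla^2a\rangle$ against $\nu_{t'}$. At time $s$ we have $\int\langle\nabla\zeta,\nabla a\rangle\,d\nu_s=\int\Delta\zeta\,d\nu_s$. Writing $\Delta_ba:=\Delta a-\langle\nabla b,\nabla a\rangle$, we get
\[
\langle\nabla\zeta,\nabla N\rangle(x,t)=\int\Delta\zeta\,d\nu_s-\int_s^t\!\int\left(2\langle\nabla^2\zeta,\nabla^2a\rangle+\Box\zeta\cdot\Delta_ba\right)d\nu_{t'}\,dt'.
\]
By Lemma \ref{hardy} with $\phi=|\nabla a|$, and by \eqref{energy},
\[
\|\Delta_ba\|_{t'}\le C\|\nabla^2a\|_{t'}+\frac C{\sqrt{\tau(t-t')}}.
\]
The second estimate now follows from \eqref{energy}, the Cauchy--Schwarz inequality, and the identity $\int_s^t(\tau(t-t'))^{-1/2}dt'=2$.
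\end{proof}

\begin{Proposition}\label{osc}
For every $\tau\in(0,1]$ we have
\[
\E\left(\N(\tau)-\E\,\N(\tau)\right)^2\le C,\qquad\left|\E\tr h_\tau-\E\,\vartheta_\tau\right|\le C\tau.
\]
\end{Proposition}

\begin{proof}
In this proof $\|\cdot\|_t$ is the norm of $L^2(\mu_t)$. Put $W:=\partial_tN-\langle\nabla f,\nabla N\rangle$. Lemmas \ref{gamma} and \ref{derivative}, together with \eqref{average}, give $\int_{-2}^t\|W\|_{t'}^2dt'\le C/|t|$. Summing over dyadic time intervals, we obtain
\begin{equation}\label{W}
\int_{-2}^0|t|^{\frac12}\|W\|_t\,dt\le C.
\end{equation}
By \eqref{slope} and \eqref{boxN}, $\Box N=\frac1{2\tau}(\tr h_\tau-\vartheta_\tau)$. Since $\int\Box N\,d\mu_t=\int W\,d\mu_t$, the second assertion follows.

For the first assertion we argue by duality. Put
\[
\phi:=\mathbf 1_J(t)\,(N-\E N),\qquad\Xi^2:=\E\,\phi^2.
\]
This number is finite by Proposition \ref{basic}(e). Let $\psi$ solve $\Box\psi=\phi$ with $\psi=0$ for $t\le-2$. Then
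\[
\frac d{dt}\|\nabla\psi\|_t^2=-2\|\nabla^2\psi\|_t^2-2\int\phi\left(\Delta\psi-\langle\nabla f,\nabla\psi\rangle\right)d\mu_t.
\]
By Lemma \ref{hardy}, the last term is at most $\|\nabla^2\psi\|_t^2+\|\nabla\psi\|_t^2+C\|\phi\|_t^2$ on $J$. It vanishes for $t>-1$. Gronwall's inequality gives
\begin{equation}\label{psi}
\sup_t\|\nabla\psi\|_t^2+\int_{-2}^0\|\nabla^2\psi\|_t^2\,dt\le C\Xi^2.
\end{equation}
The mean $\int\psi\,d\mu_t$ is bounded by $\Xi$ on $J$. It vanishes for $t\ge-1$, because $\E\phi=0$. Hence $\psi(x_0,0)=0$, and Proposition \ref{basic}(b) yields $\|\psi\|_t\le C|t|^{1/2}\Xi$ on $[-2,0)$.

Integrating by parts, we find
\[
\frac d{dt}\int(N-\E N)\psi\,d\mu_t=\int\left(\phi^2+\psi W-\langle\nabla\psi,\nabla N\rangle\right)d\mu_t.
\]
The integral being differentiated vanishes at $t=-2$ and tends to zero as $t\to0$. Thus
\[
\Xi^2=\int_{-2}^0\!\int\left(\langle\nabla\psi,\nabla N\rangle-\psi W\right)d\mu_t\,dt.
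\]
The first term is at most $C\Xi$ by Lemma \ref{derivative}, \eqref{average}, and \eqref{psi}. The second is at most $C\Xi$ by \eqref{W}. Therefore $\Xi\le C$.
\end{proof}

\subsection{Splitting maps}

The Hessians of all bounded solutions of the heat equation are controlled by the single function
\[
Q_\tau(x,t):=\int\frac{|\nabla_x^2K|^2}K(x,t\,|\,y,t-\tau)\,dg_{t-\tau}(y).
\]
Indeed, if $\Box u=0$ and $|u|\le1$ on $[t-\tau,t]$, then $|\nabla^2u|^2\le Q_\tau$ at time $t$.

\begin{Lemma}\label{Q}
For $0<\tau\le\frac12$ we have $\int_{-3}^{-1}\int Q_\tau\,d\mu_t\,dt\le C\tau^{-2}$.
\end{Lemma}

\begin{proof}
By the semigroup property and the Cauchy--Schwarz inequality, $Q_\tau$ is nonincreasing in $\tau$. Fix $s$, let $t\in[s+\frac\tau2,s+\tau]$, and write $K=K(x,t\,|\,y,s)$, with all derivatives taken in $(x,t)$. Proposition \ref{basic}(c) gives
\[
Q_\tau\le Q_{t-s}\le2\int K|\nabla^2\log K|^2\,dg_s+C\tau^{-2}.
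\]
On the other hand,
\[
\Box\int\frac{|\nabla K|^2}K\,dg_s=-2\int K|\nabla^2\log K|^2\,dg_s,\qquad0\le\int\frac{|\nabla K|^2}K\,dg_s\le\frac n\tau,
\]
where the upper bound comes from Lemma \ref{fisher}. So the integral of $Q_\tau$ against $d\mu_t\,dt$ over $[s+\frac\tau2,s+\tau]$ is at most $C/\tau$. Now cover $[-3,-1]$ by $C/\tau$ such intervals.
\end{proof}

For $0<2\sigma\le\tau\le1$, put $Z_{\sigma,\tau}:=\tau^2\A_\sigma Q_{\tau/2}$. By Lemma \ref{Q} and \eqref{average},
\begin{equation}\label{Z}
\E\,Z_{\sigma,\tau}\le C.
\end{equation}

\begin{Lemma}\label{split}
Let $(x,t)\in M\times J$ and $0<2\sigma\le\tau\le1$. Suppose that $\lambda_k(\tau)\ge\eta>0$ at $(x,t)$, and write $Z=Z_{\sigma,\tau}(x,t)$. Then there are solutions $u_1,\dots,u_k$ of the heat equation on $[t-\sigma,t]$ such that the matrix $G_{jl}:=\langle\nabla u_j,\nabla u_l\rangle$ satisfies
\[
\int|G-\mathrm{Id}|^2\,d\nu_{x,t\,|\,t'}\le C\eta^{-6}\,\frac\sigma\tau\,Z\qquad\text{for }t'\in[t-\sigma,t].
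\]
Moreover,
\[
\vartheta_\sigma(x,t)\ge k-C\eta^{-6}\left(\frac\sigma\tau Z\right)^{\frac12}-n\sigma.
\]
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be orthonormal eigenvectors of $h_\tau$ for its $k$ largest eigenvalues. Put $\ell:=\sqrt{2\tau}\,\nabla_x\log K(x,t\,|\,\cdot,t-\tau)$ and $\ell_j:=\langle\ell,e_j\rangle$. By Proposition \ref{basic}(c), we can choose $\beta=C\eta^{-1/2}$ so that
\[
B_{jl}:=\int\ell_j\ell_l\,\mathbf 1_{\{|\ell|\le\beta\}}\,d\nu_{t-\tau}\quad\text{satisfies}\quad B\ge\frac\eta2\,\mathrm{Id}.
\]
Let $w_j$ solve the heat equation with initial value $\ell_j\mathbf 1_{\{|\ell|\le\beta\}}$ at time $t-\tau$. Then $\partial_{e_l}w_j(x,t)=(2\tau)^{-1/2}B_{jl}$. So the Gram matrix of the vectors $\nabla w_j(x,t)$ is at least $\frac{\eta^2}{8\tau}\mathrm{Id}$. Multiplying $w$ by the inverse square root of this matrix and subtracting a constant, we obtain a solution $u=(u_1,\dots,u_k)$ with
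\[
u(x,t)=0,\qquad G(x,t)=\mathrm{Id},\qquad|u|\le C\Lambda\sqrt\tau,\qquad\text{where }\Lambda:=\eta^{-\frac32}\ge1.
\]
On $[t-\frac\tau2,t]$ we have $|\nabla u|\le C\Lambda$, by Lemma \ref{fisher}, and $|\nabla^2u|^2\le C\Lambda^2\tau Q_{\tau/2}$. Hence
\[
\delta:=\sigma\|\nabla^2u\|_{t-\sigma}^2+\int_{t-\sigma}^t\|\nabla^2u\|_{t'}^2\,dt'\le C\Lambda^2\frac\sigma\tau Z.
\]
Since $|\Box G|\le C|\nabla^2u|^2$ and $|\nabla G|\le C\Lambda|\nabla^2u|$, we have $|\Box|G-\mathrm{Id}|^2|\le C\Lambda^2|\nabla^2u|^2$. Integration gives $\|G-\mathrm{Id}\|_{t'}^2\le C\Lambda^2\delta$, which is the first assertion.

For the second assertion, we integrate $\Box|u|^2=-2\tr G$ and $\Box|u|^4\ge-C\Lambda^2|u|^2$. At time $t-\sigma$ this gives
\[
\|u\|^2\le2\sigma\left(k+C\Lambda\sqrt\delta\right),\qquad\|u\|^2\le C\Lambda^2\sigma,\qquad\left\||u|^2\right\|\le C\Lambda^2\sigma.
\]
The vector field $V:=\sum_ju_j\nabla u_j$ therefore satisfies, at the same time,
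\begin{align*}
\int\langle\nabla b,V\rangle\,d\nu&=\int\Big(\tr G+\sum_ju_j\Delta u_j\Big)d\nu\ge k-C\Lambda\sqrt\delta,\\
\int|V|^2\,d\nu&\le\|u\|^2+\left\||u|^2\right\|\,\|G-\mathrm{Id}\|\le2\sigma\left(k+C\Lambda^3\sqrt\delta\right).
\end{align*}
As $2\sigma|\nabla b|^2\ge2\langle\nabla b,V\rangle-\frac1{2\sigma}|V|^2$ and $2\sigma R\ge-n\sigma$, we conclude that $\vartheta_\sigma\ge k-C\Lambda^3\sqrt\delta-n\sigma$.
\end{proof}

On $M\times J$ we have $|\vartheta_\sigma|\le n$ for $\sigma\le1$. Thus Lemma \ref{split} and \eqref{Z} imply that, for all $0<\sigma\le\tau\le1$ and $0<\eta\le1$,
\begin{equation}\label{key}
\E\left[\mathbf 1_{\{\lambda_k(\tau)\ge\eta\}}\,(k-\vartheta_\sigma)_+\right]\le C\eta^{-6}\left(\frac\sigma\tau\right)^{\frac12}.
\end{equation}

\subsection{The collapsing scales}

\begin{proof}[\textbf{Proof of Theorem \ref{scales}}]
Put $\bar\lambda_k(\tau):=\E\lambda_k(\tau)$ and $D(\tau):=\E\tr h_\tau$. These functions are nonincreasing in $\tau$.

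\medskip
\noindent\textbf{Claim:} If $\tau\le1$ and $\bar\lambda_k(\tau)\ge\eta>0$, then $\displaystyle\int_0^\tau(k-D(\sigma))_+\frac{d\sigma}\sigma\le C\eta^{-\frac12}$.

\begin{proof}[Proof of the Claim]
The set $E:=\{\lambda_k(\tau)\ge\eta/2\}$ has $\PP(E)\ge\eta/2$. Let $\E_E$ denote the average over $E$. By \eqref{key},
\[
\int_0^\tau\E_E(k-\vartheta_\sigma)_+\frac{d\sigma}\sigma\le\int_0^\tau\min\left\{2n,\ C\eta^{-7}\left(\frac\sigma\tau\right)^{\frac12}\right\}\frac{d\sigma}\sigma\le C\left(1+\log\frac1\eta\right).
\]
For $0<\sigma_0<\tau$, formula \eqref{slope} and Proposition \ref{osc} show that $\int_{\sigma_0}^\tau(\vartheta_\sigma-\E\vartheta_\sigma)\frac{d\sigma}\sigma$ has norm at most $C$ in $L^2(\PP)$. Its average over $E$ is therefore at most $C\eta^{-1/2}$. Adding the two estimates, and using $|\E\vartheta_\sigma-D(\sigma)|\le C\sigma$, we get
\[
\int_{\sigma_0}^\tau(k-D(\sigma))\frac{d\sigma}\sigma\le C\eta^{-\frac12}\qquad\text{for every }\sigma_0\in(0,\tau).
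\]
Since $D$ is nonincreasing, the claim follows.
\end{proof}

The integral $\int_0^1(n-\E\vartheta_\tau)\frac{d\tau}\tau=-2\E\N(1)$ is finite, so $D(\tau)\to n$ as $\tau\to0$. We may therefore define
\[
\tau_k:=\sup\left\{\tau\le1:D(\tau)\ge k-\tfrac12\right\}>0,\qquad r_k:=\sqrt{\tau_k},\qquad D_0(\tau):=\#\{k:\tau\le\tau_k\}.
\]
For $\tau<\tau_k$ we have $\bar\lambda_k(\tau)\ge\frac1{2n}$, so the Claim gives $\int_0^{\tau_k}(k-D)_+\frac{d\tau}\tau\le C$. For $\tau>\tau_k$ we have $k-D\ge\frac12$ on $(\tau_k,\tau]$. The Claim, with $\eta=\bar\lambda_k(\tau)$, then gives $\bar\lambda_k(\tau)\le C/\log^2(\tau/\tau_k)$. Hence $\int_{\tau_k}^1\bar\lambda_k\frac{d\tau}\tau\le C$. Where $D_0(\tau)=k$, we have
\[
\sum_{j\le k}(1-\bar\lambda_j)=k-D+\sum_{j>k}\bar\lambda_j.
\]
Combining these facts, we obtain
\begin{equation}\label{eigen}
\sum_{k=1}^n\int_0^1\left|\bar\lambda_k(\tau)-\mathbf 1_{\{\tau\le\tau_k\}}\right|\frac{d\tau}\tau\le C.
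\end{equation}
In particular, $\int_0^1|\E\vartheta_\tau-D_0(\tau)|\frac{d\tau}\tau\le C$ by Proposition \ref{osc}.

For $\sigma\le\tau_k$, apply \eqref{key} with $\eta=\frac12$ and $\tau=\sqrt{\sigma\tau_k}$. By Markov's inequality,
\[
\E(k-\vartheta_\sigma)_+\le4n\left(1-\bar\lambda_k(\sqrt{\sigma\tau_k})\right)+C\left(\frac\sigma{\tau_k}\right)^{\frac14}.
\]
By \eqref{eigen}, the integral of the right-hand side over $(0,\tau_k)$ against $\frac{d\sigma}\sigma$ is at most $C$. Thus $\int_0^1\E(D_0-\vartheta_\sigma)_+\frac{d\sigma}\sigma\le C$. Since $|y|=2y_+-y$, it follows that
\[
\E\int_0^1|\vartheta_\sigma-D_0(\sigma)|\frac{d\sigma}\sigma\le C.
\]
Now $\frac12\int_0^{\rho^2}(D_0-n)\frac{d\sigma}\sigma=\log\frac{\Pi(\rho)}{\rho^n}$, so \eqref{slope} gives $\E\,\omega\le C$.

Finally, let $t\in J$. By Lemma \ref{fisher}, $|\Box\N_{t-1}^*|\le\frac n2$ on $M\times[t,0]$. Hence $\int\N_{\cdot,t}(1)\,d\mu_t$ differs from $\N_{x_0,0}(1+|t|)$ by at most $C$. By \eqref{slope}, the latter differs from $\N_{x_0,0}(1)$ by at most $C$. Integrating over $J$ proves the last assertion.
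\end{proof}

\section{The fibers of a collapsed Ricci flow}

In this section, we prove Theorem \ref{fibers} by blowing up at the smallest scale $r_n$. At this scale the entropy is bounded at most points, so Bamler's theory applies. Every $r_j$ that is much larger than $r_n$ contributes a Euclidean factor. The entropy estimate shows that the remaining factor has finite volume, and the local Sobolev inequality \eqref{CMZ} shows that it is compact.

We first show that the largest scale can be small only if the whole manifold is small. This is an analogue of the linear volume growth theorem of Calabi and Yau.

\begin{Lemma}\label{largest}
In the setting of Theorem \ref{scales}, either $r_1\ge c(n)$ or $|M|_0\le C(n)\Pi(1)$.
\end{Lemma}

\begin{proof}
Let $\Lambda:=\sqrt{8H_n}$ and $s_j:=4^{-j}/\Lambda$, and let $p$ be the number of integers $j\ge1$ with $s_j\ge r_1$. Call $j\le p$ \emph{good} for $(y,t)\in M\times J$ if there is a point $x$ such that
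\[
\nu_{x,t+s_j^2\,|\,t}\left(B_t(y,\Lambda s_j)\right)>\tfrac12.
\]
For fixed $x$, Proposition \ref{basic}(a) and Markov's inequality show that this holds for a set of $y$ of $\nu_{x,t+s_j^2\,|\,t}$-measure at least $\frac34$. By the semigroup property, each $j$ is good on a set of $\PP$-measure at least $\frac34$. So at least $p/2$ indices are good on a set of measure at least $\frac12$. By Theorem \ref{scales}, this set contains a point $(y,t)$ with $\omega(y,t)\le C$. Proposition \ref{basic}(d) gives
\begin{equation}\label{unitball}
|B_t(y,1)|_t\le C\Pi(1).
\end{equation}

Let $j$ be good, and write $s=s_j$ and $w(x):=\nu_{x,t+s^2\,|\,t}(B_t(y,\Lambda s))$. Since $R\ge-\frac n2$, we have
\[
\int w\,dg_{t+s^2}\le e^{n/2}|B_t(y,1)|_t,\qquad|M|_{t+s^2}\ge e^{-n}|M|_0.
\]
So either $|M|_0\le C\Pi(1)$ and we are done, or $w<\frac12$ somewhere. In the latter case, by connectedness, there is a point $x$ with $w(x)=\frac12$.

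Put $\nu=\nu_{x,t+s^2\,|\,t}$, and let $z$ be an $H_n$-center of this measure. Since $\nu(B_t(z,\Lambda s))\ge\frac78$, we have $\dist_t(y,z)\le2\Lambda s$. Therefore the annulus
\[
U_j:=B_t(y,4\Lambda s)\setminus B_t(y,\Lambda s)
\]
has $\nu(U_j)\ge\frac14$, and $\dist_{W_1}(\delta_y,\nu)\le3\Lambda s$. Since $\Pi(s)=\Pi(1)$, Proposition \ref{basic}(e) yields
\[
\N_{x,t+s^2}(s^2)\ge\N_{x,t+s^2}(2s^2)\ge\N_{y,t}(s^2)-C\ge\log\frac{\Pi(1)}{s^n}-C.
\]
By Proposition \ref{basic}(d), the density of $\nu$ is at most $C/\Pi(1)$. Thus $|U_j|_t\ge c\Pi(1)$. The annuli $U_j$ are disjoint subsets of $B_t(y,1)$, so \eqref{unitball} gives $p\le C$. This means that $r_1\ge c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fibers}}]
Let $r_1^i\ge\dots\ge r_n^i$ be the scales of the $i$-th flow, and let $\Pi_i$ and $\omega_i$ be as in Theorem \ref{scales}. Put $r_0^i:=1$ and $\rho_i:=r_n^i$. Then
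\[
\rho_i^n\le\Pi_i(1)\le C\exp\N_{x_i,0}(1)\to0.
\]
Pass to a subsequence such that each ratio $r_j^i/\rho_i$ converges in $[1,\infty]$. Let $m\le n-1$ be the number of indices $j\ge1$ for which the limit is infinite. If $|M_i|_0\exp(-\N_{x_i,0}(1))\to\infty$, then $r_1^i\ge c$ for large $i$ by Lemma \ref{largest}, and so $m\ge1$.

\medskip
\noindent\emph{Step 1: the limit is static and splits off $\R^m$.} Put
\[
L_i:=r_m^i/\rho_i\to\infty,\qquad\tau^i:=L_i\rho_i^2,\qquad\sigma^i:=L_i^{1/2}\rho_i^2.
\]
If $m\ge1$, then \eqref{eigen} and the monotonicity of $\bar\lambda_m$ give $1-\bar\lambda_m(\tau^i)\le C/\log L_i$. Let $G_i$ be the set of points of $M_i\times J$ at which
\[
\lambda_m(\tau^i)\ge\tfrac12,\qquad\omega_i+Z_{\sigma^i,\tau^i}+|R|+\A_{\sigma^i}|{\Ric}|^2\le A,
\]
where the first condition is omitted if $m=0$. By Theorem \ref{scales}, \eqref{Z}, Lemma \ref{gamma}, and \eqref{average}, we have $\PP_i(G_i)\ge1-C/A-o(1)$. Fix $A$ so that this is at least $1-\eps$ for large $i$.

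Let $(y_i,t_i)\in G_i$. From now on we work with the rescaled flows, in which this point becomes $(y_i,0)$. We check the hypotheses of Theorem \ref{bamler} with $T_i=L_i^{1/2}$. Since $\Pi_i(\rho_i)=\rho_i^n$, we have $\N_{y_i,0}(1)\ge-A$. Since $\Box R\ge0$, we have on $[-T_i,0)$
\[
R\ge-\tfrac n2\rho_i^2,\qquad\int R\,d\nu_t^i\le R(y_i,0)\le A\rho_i^2,\qquad
\int_{-T_i}^0\!\int|{\Ric}|^2\,d\nu_{t}^i\,dt\le A\rho_i^2\sigma^i.
\]
Finally, $\sigma^i/\tau^i\to0$, so Lemma \ref{split} provides the $m$ splitting functions. Hence every subsequence has a further subsequence converging to the static flow on $X=\R^m\times F$, where $F$ is a Ricci-flat space.

\medskip
\noindent\emph{Step 2: $F$ has finite volume.} Below, $c'$ and $C'$ denote positive constants which may depend on the sequence, but not on $i$ or on the radius $S\ge1$. The bound $\omega_i\le A$ and the definition of $m$ show that, for each fixed $S$ and all large $i$,
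\[
\left|\N_{y_i,0}(S^2+1)+(n-m)\log S\right|\le C'.
\]
Choose $o=(o'',o')\in\R^m\times\RR_F$ at which the limit kernel at time $-1$ is positive. Let $(o_i,-1)$ be the corresponding points of the approximating flows. Then $\nu^i_{-1}(B_{-1}(o_i,1))\ge c'$, so $\dist_{W_1}(\delta_{o_i},\nu^i_{-1})\le C'$ by Proposition \ref{basic}(a). Applying Proposition \ref{basic}(e) in both directions gives, for each fixed $S$ and all large $i$,
\begin{equation}\label{Nlimit}
\left|\N_{o_i,-1}(S^2)+(n-m)\log S\right|\le C'.
\end{equation}
By Proposition \ref{basic}(d), $|B_{-1}(o_i,S)|_{-1}\le C'S^m$. The distance on $X$ is the length metric of $\RR_X$, and the convergence is smooth on $\RR_X$. Hence $|B(o,S/2)\cap\RR_X|\le C'S^m$. Letting $S\to\infty$, we see that $\RR_F$ has finite volume.

\medskip
\noindent\emph{Step 3: $F$ is compact.} By \eqref{CMZ} and \eqref{Nlimit},
\[
\nu\left(B_{-1}(o_i,4S),g_{i,-1},S^2\right)\ge-(n-m)\log S-C'.
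\]
Passing to the limit, we obtain
\begin{equation}\label{logsob}
\int_{\RR_X}\left(4\rho^2|\nabla\phi|^2-\phi^2\log\phi^2\right)-n\log\rho\ge-(n-m)\log S-C'
\end{equation}
for all $\rho\le S$ and all $\phi\in C_0^\infty(B(o,3S)\cap\RR_X)$ with $\int\phi^2=1$. In a bounded set, the $\delta$-neighborhood of $X\setminus\RR_X$ has volume $O(\delta^3)$. Cutting off in this neighborhood and letting $\delta\to0$, we extend \eqref{logsob} to all normalized Lipschitz functions with compact support in $B(o,3S)$.

We now use Perelman's argument. Let $z\in\RR_X\cap B(o,2S)$, and let $\rho$ be the largest of the numbers $2^{-j}S$, $j\ge1$, such that $|B(z,\rho)|\le3^n|B(z,\rho/2)|$. Such a number exists because $z$ is a regular point, and its maximality gives
\[
(S/2)^{-n}|B(z,S/2)|\ge\rho^{-n}|B(z,\rho)|.
\]
Test \eqref{logsob} with a normalized cutoff function which is supported in $B(z,\rho)$ and constant on $B(z,\rho/2)$. This gives $\rho^{-n}|B(z,\rho)|\ge c'S^{m-n}$. Hence $|B(z,S/2)|\ge c'S^m$.

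Take $z=(o'',z')$, where $z'\in\RR_F$ and $S=\dist_F(o',z')\ge1$. We find that $|B_F(z',S/2)|\ge c'$. If $F$ were unbounded, it would contain infinitely many disjoint balls of this form, contradicting Step 2. So $F$ is a bounded, complete, locally compact length space, and it is therefore compact.
\end{proof}

\section{A converse to the no local collapsing theorem}

In this section, we prove Theorem \ref{CT}, Theorem \ref{main}, and Corollary \ref{sobolev}. Under the hypotheses of Theorem \ref{CT}, the limits in Theorem \ref{fibers} have no singular points. The convergence is then smooth everywhere, and it produces large, almost flat balls of small volume ratio.

\begin{proof}[\textbf{Proof of Theorem \ref{CT}}]
Suppose that the theorem fails for some $\eps\in(0,1)$, and take a sequence of counterexamples with $Y_i\to\infty$. Apply Theorem \ref{fibers} with $\eps/4$ in place of $\eps$. We have $1\le m\le3$, so every limit is of the form $X=\R^m\times F$ with $F$ a closed flat manifold of positive dimension.

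Let $E_i$ be the interior of the set of space-time points at which \eqref{collapsed} holds for some $\rho\le\eps$, and let $E_{i,t}$ be its time-slices. We claim that, for all large $i$ and all $(y,t)\in G_i$,
\begin{equation}\label{most}
\nu_{y,t\,|\,t-\rho_i^2}\left(E_{i,t-\rho_i^2}\right)\ge1-\frac\eps4.
\end{equation}
If not, choose points $(y_i,t_i)\in G_i$ violating \eqref{most} along a subsequence, and pass to a limit $X$ of the rescaled flows. The convergence is smooth on compact subsets of $X\times(-\infty,0)$. Choose a bounded open set $\Omega\subset X$ whose measure with respect to the limit kernel at time $-1$ exceeds $1-\eps/4$. Since $F$ is compact and $m\le3$, there is a radius $S$ such that $|B(z,S)|\le\frac\eps2S^4$ for all $z\in X$.

As $X$ is flat, for large $i$ all points in a neighborhood of the image of $\overline\Omega\times\{-1\}$ satisfy \eqref{collapsed}, with $\rho=S\rho_i\le\eps$ in the original scaling. The kernels converge smoothly on $\overline\Omega$. Thus \eqref{most} holds at $(y_i,t_i)$ for large $i$, and this contradiction proves the claim.

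Integrating \eqref{most} over $G_i$ and using the semigroup property, we obtain
\[
\PP_i(E_i)\ge\int_{-2}^{-1}\nu_{x_i,0\,|\,t-\rho_i^2}\left(E_{i,t-\rho_i^2}\right)dt-\rho_i^2\ge\left(1-\frac\eps4\right)^2-\rho_i^2>1-\eps
\]
for large $i$. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{sobolev}}]
By parabolic rescaling, let $r=1$. Let $Y\ge1$ be the constant of Theorem \ref{CT} for $\eps=\frac12\min\{\kappa,1\}$. Since the flow is $\kappa$-noncollapsed, no point satisfies \eqref{collapsed}. So one of the two hypotheses of that theorem fails. That is,
\[
\N_{x_0,0}(1)>-Y\qquad\text{or}\qquad\N_{x_0,0}(1)>\log|M|_0-\log Y.
\]
This proves the estimate. If $M$ is noncompact, then bounded curvature and $\kappa$-noncollapsing give a uniform lower bound for the volume of all balls of some fixed small radius at time $0$. Hence $|M|_0=\infty$. The corollary follows from \eqref{CMZ} with $n=4$.
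\end{proof}

\section{Application to ancient Ricci flows}

In this section, we deduce Theorems \ref{ancient4} and \ref{ancientn} by letting the scale tend to infinity. Recall that ancient flows have $R\ge0$.

\begin{proof}[\textbf{Proof of Theorem \ref{ancient4}}]
Assume (1). If $M$ is noncompact, then Theorem \ref{main} gives $\N_{x_0,0}(\tau)\ge-C(\kappa)$ for all $\tau>0$.

Otherwise, there are $v>0$ and $t_i\to-\infty$ with $|M|_{t_i}\ge vt_i^2$. Apply Theorem \ref{main} at time $t_i$ with $r^2=|t_i|$. It gives $\N_{x,t_i}(|t_i|)\ge-C(\kappa,v)$ for all $x\in M$. By \eqref{boxN},
\[
\N_{x_0,0}(2|t_i|)\ge\int\N_{\cdot,t_i}(|t_i|)\,d\nu_{x_0,0\,|\,t_i}-2\log2\ge-C(\kappa,v).
\]
In both cases (2) holds.

By \cite[Theorem 1.1]{CMZ21b} (see also \cite[Theorem 1.14]{CMZ21c}), an ancient flow with bounded entropy satisfies $\inf_t\nu(g_t)=\lim_{\tau\to\infty}\N_{x_0,0}(\tau)$. Thus (2) implies (3). Perelman's no local collapsing argument shows that (3) implies (4), and clearly (4) implies (1). The Sobolev inequality follows from $\nu(g_t)\ge-C(\kappa)$ as in \cite[Corollary 1.2]{CMZ21b}.
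\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ancientn}}]
If the entropy is unbounded, we apply Theorem \ref{fibers} to the flows $(M,i^{-1}g_{it},x_0)$ and obtain the required limit.

Conversely, suppose that the entropy is bounded. Then $\N_{x,t}(\tau)\ge-Y$ for some $Y$ and all $x,t,\tau$. By Proposition \ref{basic}(a) and (d), the kernel of any limit at time $-\tau$ has density at most $Ce^Y\tau^{-n/2}$, and it gives measure at least $\frac12$ to some ball of radius $2\sqrt{H_n\tau}$. This ball has volume at least $ce^{-Y}\tau^{n/2}$. For large $\tau$, this is impossible in $\R^m\times F$ with $F$ compact and $m<n$.

Finally, suppose that $\R^m\times F$ is a limit with $F$ compact and smooth, and that $m<n$. The convergence is then smooth on compact sets, and large balls in the limit have arbitrarily small volume ratio. The scalar curvature of the approximating flows tends to zero on each such ball, so the flow is not strongly noncollapsed. If moreover $\dim F\le3$, then the limit is flat, and the full curvature tensor tends to zero on the corresponding parabolic neighborhoods. In this case the flow is not $\kappa$-noncollapsed for any $\kappa>0$. Since a Ricci-flat space of dimension at most three is smooth, both remaining assertions follow.
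\end{proof}

\end{document}
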